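\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[The Brauer group of a toric variety]{A Short Computation of the Cohomological Brauer Group of a Toric Variety}
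\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A toric variety is glued from spectra of monomial algebras, and many of its invariants can be read from the fan that prescribes the gluing. DeMeyer, Ford and Miranda [5] showed that the cohomological Brauer group is such an invariant, however singular the variety may be. In this article we give a shorter proof of their theorem.

Let $N=\Z^r$ and $M=\Hom(N,\Z)$. Let $\Delta$ be a finite fan in $N\otimes\mathbb R$, and let $|\Delta|$ be the union of its cones. Write $X$ for the associated toric variety over a field $k$, $T=\Spec k[M]$ for its torus, $K$ for its function field, and $e(m)$ for the character given by $m\in M$. We use the following standard facts (see [8] or [14]).
\begin{enumerate}
\item $X$ is normal, and is the disjoint union of the irreducible subsets $\orb(\sigma)$, $\sigma\in\Delta$. The open set $U_\sigma=\Spec k[\sigma^\vee\cap M]$ is the union of the $\orb(\tau)$ with $\tau\le\sigma$, and each of these has $\orb(\sigma)$ in its closure.
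\item The components of $X-T$ are the divisors $V(\rho)=\overline{\orb(\rho)}$, where $\rho$ is a ray of $\Delta$. Their integral combinations are called \emph{invariant divisors}. If $n(\rho)$ is the primitive vector on $\rho$, then $\dv e(m)=\sum\langle m,n(\rho)\rangle V(\rho)$.
\item If $D$ is invariant, then $\Gamma(U_\sigma,\cO(D))$ is spanned by the $e(m)$ such that $D+\dv e(m)\ge0$ on $U_\sigma$.
\end{enumerate}

Give $\Delta$ the topology whose open sets are the subfans. The faces of $\sigma$ form its smallest neighborhood $\Delta(\sigma)$. A \emph{support function} on a subfan is a real function on the union of its cones which agrees on each cone with some element of $M$. Support functions form a sheaf $\SF$ on $\Delta$.

All cohomology is derived functor cohomology, and points of schemes need not be closed. The sheaf of units is written $\cO^*$ on the Zariski site and $\Gm$ on the \'etale site. The kernel of $H^2(X_\et,\Gm)\to H^2(K_\et,\Gm)$ is written $H^2(K/X_\et,\Gm)$. The result to be proved is:

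\begin{theorem}[DeMeyer, Ford, Miranda]\label{main}
Let $X$ be the toric variety of a fan $\Delta$ over an algebraically closed field $k$ of characteristic zero.
\begin{itemize}
\item[(a)] $H^1(\Delta,\SF)\cong H^2(X_\Zar,\cO^*)\cong H^2(K/X_\et,\Gm)$.
\item[(b)] Let $\tilde X$ be the toric variety of a nonsingular subdivision $\Delta'$ of $\Delta$. Then the natural maps form a split exact sequence
\[
0\to H^2(K/X_\et,\Gm)\to H^2(X_\et,\Gm)\to H^2(\tilde X_\et,\Gm)\to0 .
\]
\end{itemize}
\end{theorem}

The hypothesis on $k$ is implicit in [5], where the \'etale Kummer sequence is used for every integer, and it is explicit in the companion note [6]. Our proof of (a) works over any field. Ford [7] later stated (b) over any field as well, and we do not treat that extension.

In [5], part (a) is deduced from two inductive vanishing theorems, one on the fan and one on $X_\Zar$, from comparisons with \v Cech cohomology, and from a computation of the class groups of the henselian local rings of $X$. That computation goes back to [11, p.~57]. As carried out in [5], it passes to completions and uses analytic normality and Mori's theorem. Ishiro [10] extends it to log regular rings, also by way of completion. Part (b) is deduced in [5] from the computation by DeMeyer and Ford [4] of the Brauer group of a nonsingular toric variety. None of these results is assumed here.

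We first find the class group of any local ring of any \'etale $X$-scheme. The ring is the degree zero part of a regular graded ring, and the answer comes from the fact that graded invertible ideals of that ring are principal. The graded ring is a variant of Cox's homogeneous coordinate ring [2], and the principle that such rings control class groups is familiar (see [1]). Because the argument covers the Zariski and \'etale topologies together, it yields a single short exact sequence on $\Delta$ which proves both isomorphisms in (a). For (b), we determine the image of $H^2(X_\et,\Gm)$ in the Brauer group of $T$ by pulling classes back to $\mathbb A^1\times\Gm$, where they must vanish. This works directly on the singular variety, and the image depends only on $|\Delta|$. The invariant factors and the cup products used in this step are taken from [4] and [5].

\section*{Local class groups of a toric variety}

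In this section and the next, $k$ is any field.

\begin{lemma}\label{local}
Let $f:Y\to X$ be \'etale, let $y\in Y$ be a point with $f(y)\in\orb(\sigma)$, and let $A=\cO_{Y,y}$.
\begin{itemize}
\item[(a)] Every class in $\Cl(A)$ is represented by $f^*D$ for some invariant divisor $D$.
\item[(b)] If $D$ is invariant and $f^*D$ is principal on $\Spec A$, then $D=\dv e(m)$ on $U_\sigma$ for some $m\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $X=U_\sigma=\Spec R$. Then $A$ is a noetherian normal local domain, flat over $R$. Let $L$ be its fraction field. Let $\rho_1,\dots,\rho_l$ be the rays of $\sigma$, and identify the group of invariant divisors with $\Z^l$. For $D\in\Z^l$ put $R_D=\Gamma(X,\cO(D))$ and $A_D=AR_D\subseteq L$. By flatness $A_D\cong A\otimes_RR_D$, and $A_D$ is the module of sections of $\cO(f^*D)$ over $\Spec A$.

(a) Take indeterminates $t_1,\dots,t_l$ and form the ring
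\[
S=\bigoplus_{D\in\Z^l}R_D\,t^D\ \subseteq\ K[t_1^{\pm1},\dots,t_l^{\pm1}].
\]
It has a $k$-basis consisting of the monomials $e(m)t^D$ with $D+\dv e(m)\ge0$. These are exactly the products
\[
\bigl(e(m)\,t^{-\dv e(m)}\bigr)\cdot t^E,\qquad m\in M,\quad E\ge0 .
\]
Hence $S\cong k[M][t_1,\dots,t_l]$ is regular. The ring
\[
B=A\otimes_RS=\bigoplus_{D\in\Z^l}A_D\,t^D\ \subseteq\ L[t_1^{\pm1},\dots,t_l^{\pm1}]
\]
is a localization of an \'etale $S$-algebra. It is therefore a regular noetherian domain, graded by $\Z^l$, with $B_0=A$.

Let $\mathfrak p$ be a height one prime of $A$, and choose $0\ne a\in\mathfrak p$. Since $\mathfrak p$ is associated to $A/aA$, it equals $(aA:b)$ for some nonzero $b\in A$. That is, $\mathfrak p=A\cap cA$ with $c=a/b$. Put $J=B\cap cB$. This is a graded ideal with $J_0=\mathfrak p$. The local rings of $B$ are factorial, and in a factorial domain the intersection of two principal fractional ideals is principal. So $J$ is invertible.

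The inverse $J^{-1}\subseteq a^{-1}B$ is graded because $J$ is. Taking degree zero parts in $JJ^{-1}=B$, we obtain $1=\sum\beta_i\gamma_i$, where $\beta_i\in J$ and $\gamma_i\in J^{-1}$ are homogeneous of opposite degrees. Since $A$ is local, some $\beta_i\gamma_i$ is a unit of $A$. For this $i$ we have $J=\beta_i\gamma_iJ\subseteq\beta_iB$, so $J=\beta_iB$. Write $\beta_i=\lambda t^{-D}$ with $\lambda\in L^*$. Then $\mathfrak p=J_0=\lambda A_D$, so the prime divisor $\mathfrak p$ is linearly equivalent to $-f^*D$. This proves (a).

(b) The module $A_D$ is free of rank one and is generated by characters. As $A$ is local, one of these characters, say $e(-m)$, generates it. Thus $f^*(D-\dv e(m))=0$ on $\Spec A$. Every $V(\rho_i)$ passes through $f(y)$, so the $f^*V(\rho_i)$ are nonzero divisors on $\Spec A$, and no two have a common component. Hence $D=\dv e(m)$.
\end{proof}

\section*{The sheaf of local class groups}

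In this section $X$ carries either the Zariski or the \'etale topology. Sheaves and cohomology refer to the chosen topology, and $\Gm$ stands for the units in both. In the Zariski case $H^2(K/X,\Gm)$ is all of $H^2(X_\Zar,\cO^*)$, since a point has no higher cohomology.

Let $g:\Spec K\to X$ be the generic point and put $\cK^*=g_*\Gm$. Let $\cD=\bigoplus_\xi i_{\xi*}\Z$ be the sheaf of Weil divisors, where $i_\xi:\Spec k(\xi)\to X$ runs over the points of codimension one. Since $X$ is normal, there is an exact sequence
\begin{equation}\label{four}
0\to\Gm\to\cK^*\xrightarrow{\ \dv\ }\cD\to\cP\to0,
\end{equation}
which defines $\cP$. We write $[D]$ for the section of $\cP$ given by a divisor $D$. The next lemma is a standard argument of Grothendieck [9], also used in [5]. It applies to any normal variety.

\begin{lemma}\label{groth}
$H^2(K/X,\Gm)\cong\coker\{\cD(X)\to\cP(X)\}$.
\end{lemma}

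\begin{proof}
We claim that $H^1(X,\cD)=H^1(X,\cK^*)=0$ and that $H^2(X,\cK^*)$ injects into $H^2(K,\Gm)$. In the Zariski case both sheaves are flasque. In the \'etale case $H^1(X,i_{\xi*}\Z)$ embeds in $H^1(k(\xi),\Z)=0$, and cohomology commutes with direct sums. Also $H^1(K,\Gm)=0$ and $R^1g_*\Gm=0$ by Hilbert's Theorem 90, so the Leray spectral sequence of $g$ gives the rest of the claim.

Now break (\ref{four}) into two short exact sequences at $\mathcal C=\cK^*/\Gm$. By the claim, their cohomology sequences identify $H^1(X,\mathcal C)$ with each of the two groups in the statement.
\end{proof}

\begin{remark}\label{smooth}
On a nonsingular variety $Y$ every Weil divisor is locally principal, so $\cP=0$. Hence $H^2(Y_\et,\Gm)$ embeds in the Brauer group of the function field of $Y$, and in particular is torsion.
\end{remark}

\begin{lemma}\label{affine}
For $\sigma\in\Delta$, the map $D\mapsto[D]$ from invariant divisors on $U_\sigma$ to $\cP(U_\sigma)$ is surjective. Its kernel consists of the divisors $\dv e(m)$, $m\in M$.
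\end{lemma}

\begin{proof}
Let $D$ be invariant and $\tau\le\sigma$. If $[D]$ vanishes near some point of $\orb(\tau)$, then $D$ becomes principal on a Zariski or \'etale neighborhood of that point. So Lemma \ref{local}.b gives:
\begin{itemize}
\item[$(*)$] If $[D]$ vanishes near one point of $\orb(\tau)$, then $D$ is the divisor of a character on $U_\tau$, and hence $[D]$ vanishes on all of $U_\tau$.
\end{itemize}
The case $\tau=\sigma$ determines the kernel.

Let $s\in\cP(U_\sigma)$ and $x\in U_\sigma$. There is a neighborhood $f:(Y,y)\to(U_\sigma,x)$, in the chosen topology, on which $s$ is the class of a Weil divisor. By Lemma \ref{local}.a we may shrink $Y$ around $y$ so that $s$ agrees on $Y$ with $[D_x]$ for some invariant divisor $D_x$. Since $Y$ is a covering of the Zariski open set $W_x=f(Y)$, we have $s=[D_x]$ on $W_x$.

Fix a point $o\in\orb(\sigma)$. Let $x\in U_\sigma$ be arbitrary, say $x\in\orb(\tau)$. Both $x$ and $o$ lie in the closure of $\orb(\tau)$, so $W_x\cap W_o$ contains the generic point of $\orb(\tau)$. Near that point $[D_x-D_o]=s-s=0$. By $(*)$, $[D_x]=[D_o]$ on $U_\tau$, so $s=[D_o]$ near $x$. Hence $s=[D_o]$ on $U_\sigma$.
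\end{proof}

\section*{Restriction to the torus}

Now let $k$ be algebraically closed of characteristic zero, and write $\B(Y)=H^2(Y_\et,\Gm)$. For each $\nu\ge1$ fix an isomorphism $\mu_\nu\cong\Z/\nu$. We use two standard facts about \'etale cohomology with coefficients in $\Z/\nu$.
\begin{enumerate}
\item The higher cohomology of $\mathbb A^1$ vanishes. That of $\Gm$ is concentrated in degree one, where it is free on the Kummer class of the coordinate [13].
\item If two varieties have free cohomology, then cup product identifies the tensor product of their cohomologies with the cohomology of their product (the K\"unneth formula, [3, 1.11]).
\end{enumerate}

For units $x,x'$ on a variety $Y$, the symbol $(x,x')_\nu\in\B(Y)$ is the image under $H^2(Y_\et,\mu_\nu)\to\B(Y)$ of the cup product of their Kummer classes. It is functorial, bimultiplicative and skew-symmetric. Moreover $(x,x)_\nu=0$, since this class is pulled back from $H^2((\Gm)_\et,\mu_\nu)=0$.

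Let $N'$ be the subgroup of $N$ generated by $|\Delta|\cap N$. Choose a basis $n_1,\dots,n_r$ of $N$ and nonnegative integers $a_1\mid a_2\mid\dots\mid a_r$ such that $N'=\sum\Z a_in_i$. Let $m_1,\dots,m_r$ be the dual basis, and put $x_i=e(m_i)$. Set
\[
T_2=\Spec k[z^{\pm1},w^{\pm1}],\qquad Q=\B(T_2),\qquad p_{ij}=(x_i,x_j):T\to T_2 .
\]
For $u=\sum u_in_i$ and $v=\sum v_in_i$ in $N$, define $\phi_{u,v}:T_2\to T$ by $\phi_{u,v}^*e(m)=z^{\langle m,u\rangle}w^{\langle m,v\rangle}$. The description of $\B(T)$ below is due to Magid [12].

\begin{lemma}\label{torus}
\begin{itemize}
\item[(a)] $\B(\mathbb A^1\times\Gm)=0$.
\item[(b)] $Q$ is torsion, and its $\nu$-torsion is cyclic of order $\nu$, generated by $(z,w)_\nu$. Every $\alpha\in\B(T)$ is uniquely of the form $\sum_{i<j}p_{ij}^*c_{ij}$ with $c_{ij}\in Q$.
\item[(c)] In this notation, $\phi_{u,v}^*\alpha=\sum_{i<j}(u_iv_j-u_jv_i)\,c_{ij}$.
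\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be $\mathbb A^1\times\Gm$, $T_2$ or $T$. Then $\B(Y)$ is torsion by Remark \ref{smooth}. As $Y$ has trivial Picard group, the Kummer sequence identifies the $\nu$-torsion of $\B(Y)$ with $H^2(Y_\et,\mu_\nu)$. By the K\"unneth formula this group is zero for $\mathbb A^1\times\Gm$. It is free over $\Z/\nu$ on $(z,w)_\nu$ for $T_2$, and on the symbols $(x_i,x_j)_\nu=p_{ij}^*(z,w)_\nu$, $i<j$, for $T$. This proves (a) and (b). It is enough to check (c) on these generators, and
\[
\phi_{u,v}^*(x_i,x_j)_\nu=(z^{u_i}w^{v_i},z^{u_j}w^{v_j})_\nu=(u_iv_j-u_jv_i)(z,w)_\nu .\qedhere
\]
\end{proof}

Put $Q[a]=\{c\in Q\mid ac=0\}$, so that $Q[0]=Q$, and let
\[
G=\bigoplus_{i<j}p_{ij}^*\,Q[a_i]\ \subseteq\ \B(T).
\]

\begin{lemma}\label{image}
The restriction map $\B(X)\to\B(T)$ has image $G$, and the surjection $\B(X)\to G$ splits.
\end{lemma}

\begin{proof}
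Suppose $\alpha=\sum p_{ij}^*c_{ij}$ is the restriction of a class on $X$. If $u\in\sigma\cap N$ for some $\sigma\in\Delta$, then $\langle m,u\rangle\ge0$ for all $m\in\sigma^\vee$. So for any $v\in N$ the map $\phi_{u,v}$ extends to a morphism $\mathbb A^1\times\Gm\to U_\sigma\subseteq X$, and $\phi_{u,v}^*\alpha=0$ by Lemma \ref{torus}.a. By Lemma \ref{torus}.c the class $\phi_{u,v}^*\alpha$ is additive in $u$, so it vanishes for all $u\in N'$. Taking $u=a_in_i$ and $v=n_j$ with $i<j$ gives $a_ic_{ij}=0$. Thus $\alpha\in G$.

It remains to lift each summand $p_{ij}^*Q[a_i]$ of $G$ homomorphically to $\B(X)$. Put $a=a_i$. Since $a\mid a_j$, both $m_i$ and $m_j$ map $|\Delta|\cap N$ into $a\Z$.

If $a=0$, then $x_i$ and $x_j$ are units on $X$. So $p_{ij}$ extends to a morphism $X\to T_2$, and pullback along this morphism is the required lift.

Let $a>0$, and let $m$ be $m_i$ or $m_j$. For each $\sigma\in\Delta$ the form $m/a$ is integral on $\sigma\cap N$. This set generates a direct summand of $N$, so $m/a$ agrees on $\sigma$ with some $m_\sigma\in M$. Then $e(m)=e(m_\sigma)^a\epsilon$ with $\epsilon$ a unit on $U_\sigma$. Consider the normalization of $X$ in the covering of $T$ obtained by extracting an $a$-th root of $e(m)$. Over $U_\sigma$ it is obtained by extracting an $a$-th root of $\epsilon$, so it is a $\mu_a$-torsor over $X$. Thus the Kummer classes of $x_i$ and $x_j$ extend to $H^1(X_\et,\mu_a)$. The cup product of these extensions gives a class $\beta\in\B(X)$ with $a\beta=0$ and $\beta|_T=(x_i,x_j)_a$. As $p_{ij}^*Q[a]$ is cyclic of order $a$ with generator $(x_i,x_j)_a$, sending this generator to $\beta$ defines the lift.
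\end{proof}

\section*{Comparison with the fan and with a resolution}

Let $\cW$ be the sheaf on $\Delta$ which assigns to a subfan the free abelian group on the $V(\rho)$, for $\rho$ a ray of that subfan. Its restriction maps are projections, so $\cW$ is flasque. The rule $h\mapsto\sum h(n(\rho))V(\rho)$ embeds $\SF$ in $\cW$, and over $\Delta(\sigma)$ the image consists of the divisors $\dv e(m)$. This embedding appears in [5], and Ford [7] uses it to compute $H^1(\Delta,\SF)$. Let $\pi:X\to\Delta$ be the continuous map which sends $\orb(\sigma)$ to $\sigma$. Then $\pi^{-1}\Delta(\sigma)=U_\sigma$.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Give $X$ either topology, and let $\pi_*\cP$ be the sheaf $\Delta_0\mapsto\cP(\pi^{-1}\Delta_0)$ on $\Delta$. The stalk at $\sigma$ of any sheaf on $\Delta$ is its group of sections over $\Delta(\sigma)$. So Lemma \ref{affine} says that
\[
0\to\SF\to\cW\to\pi_*\cP\to0
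\]
is exact. Since $\cW$ is flasque,
\[
H^1(\Delta,\SF)\cong\coker\{\cW(\Delta)\to\cP(X)\}.
\]
The ring $k[M]$ is factorial, so every Weil divisor on $X$ is linearly equivalent to an invariant one. Hence $\cW(\Delta)$ and $\cD(X)$ have the same image in $\cP(X)$, and Lemma \ref{groth} gives $H^1(\Delta,\SF)\cong H^2(K/X,\Gm)$. The two choices of topology give the two isomorphisms of (a).

(b) The fans $\Delta$ and $\Delta'$ have the same support, so Lemma \ref{image} applies to $X$ and $\tilde X$ with the same subgroup $G\subseteq\B(T)$. By Remark \ref{smooth}, $\B(\tilde X)$ embeds in $\B(K)$, so restriction is an isomorphism $\B(\tilde X)\cong G$. The morphism $\tilde X\to X$ is the identity on $T$. Therefore $\B(X)\to\B(\tilde X)$ is identified with the split surjection $\B(X)\to G$. Its kernel is $H^2(K/X_\et,\Gm)$, again because $\B(\tilde X)$ embeds in $\B(K)$.
\end{proof}

\begin{remark}
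The sequence (\ref{four}) and the map $D\mapsto[D]$ are compatible with passage from the Zariski to the \'etale site. So the isomorphism $H^2(X_\Zar,\cO^*)\cong H^2(K/X_\et,\Gm)$ just obtained is the natural one.
\end{remark}

Lemma \ref{torus}.b shows that $Q\cong\Q/\Z$, so the proof also gives the following formula. For nonsingular $X$ the first summand vanishes, and we recover Theorem 1.1 of [4].

\begin{corollary}
For any toric variety $X$ as in Theorem \ref{main},
\[
H^2(X_\et,\Gm)\cong H^1(\Delta,\SF)\oplus\bigoplus_{i=1}^{r-1}\Hom(\Z/a_i,\Q/\Z)^{r-i}.
\]
\end{corollary}

\medskip
\centerline{REFERENCES}
\medskip

[1] I. Arzhantsev, U. Derenthal, J. Hausen and A. Laface, ``Cox Rings'', Cambridge University Press, 2015.

[2] D. Cox, {\it The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. {\bf 4} (1995), 17--50.

[3] P. Deligne, {\it Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in: ``Cohomologie \'Etale (SGA $4\frac12$)'', Lecture Notes in Math. 569, Springer-Verlag, 1977.

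[4] F. DeMeyer and T. Ford, {\it On the Brauer group of toric varieties}, Trans. Amer. Math. Soc. {\bf 335} (1993), 559--577.

[5] F. DeMeyer, T. Ford and R. Miranda, {\it The cohomological Brauer group of a toric variety}, J. Algebraic Geom. {\bf 2} (1993), 137--154; arXiv:alg-geom/9202019.

[6] T. Ford, {\it Computing the cohomological Brauer group of a toric variety}, arXiv:alg-geom/9203003.

[7] T. Ford, {\it Topological invariants of a fan associated to a toric variety}, arXiv:alg-geom/9505025.

[8] W. Fulton, ``Introduction to Toric Varieties'', Princeton University Press, 1993.

[9] A. Grothendieck, {\it Le groupe de Brauer II}, in: ``Dix Expos\'es sur la Cohomologie des Sch\'emas'', North-Holland, 1968.

[10] S. Ishiro, {\it Local log-regular rings vs.\ toric rings}, arXiv:2209.04828.

[11] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, ``Toroidal Embeddings I'', Lecture Notes in Math. 339, Springer-Verlag, 1973.

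[12] A. Magid, {\it Brauer groups of linear algebraic groups with characters}, Proc. Amer. Math. Soc. {\bf 71} (1978), 164--168.

[13] J. Milne, ``\'Etale Cohomology'', Princeton University Press, 1980.

[14] T. Oda, ``Convex Bodies and Algebraic Geometry'', Springer-Verlag, 1988.

\end{document}
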